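\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\EE}{\mathcal E(2)}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\II}{\mathfrak I}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Classification of massless free nets and quantum fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all massless representations of the Poincar\'e group in four
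dimensions that carry a causal and covariant one-particle net over bounded
regions. For discrete helicity, the connection between spin and statistics
and the pairing of opposite helicities follow with no assumption on fields,
multiplicities or modular groups. A net has the Bisognano--Wichmann property
if and only if its representation is a direct sum of irreducible ones. In
this case we classify all additive nets. They are direct sums, with unique
multiplicities, of the nets generated by the $k$-th derivatives of the free
field of helicity $\pm\frac n2$. The statements on representations and
modular groups also apply to the massless one-particle space of an
interacting Haag--Kastler theory.
\end{abstract}

\section{Introduction}

A free quantum field is built from two pieces of data. One is a unitary
representation $U$ of the Poincar\'e group on the one-particle space. The
other is a localisation prescription, which assigns a real subspace $H(O)$
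to each bounded region $O$ of Minkowski space. For every $n\geq1$, Lled\'o
\cite{L} obtains such a prescription for the helicities $\pm\frac n2$ from an
embedding of spinor-valued test functions into the solutions of the massless
wave equation. He proves that it defines an additive Haag--Kastler net and a
Wightman field. In the present paper we ask for the converse: which massless
representations admit a localisation prescription, and which prescriptions
do they admit?

The known answers need further assumptions. For finite-component fields the
possibilities were listed by Weinberg \cite{We}, and Yngvason \cite{Y}
excluded irreducible continuous spin representations for covariant local
fields. For nets one usually assumes the Bisognano--Wichmann property, which
is the input of modular localisation \cite{BGL}. It implies the
spin-statistics relation \cite{GL,MNO}, the uniqueness of the wedge subspaces
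\cite{LMPR}, and the absence of continuous spin in bounded regions
\cite{LMR}. The property itself is known for isolated, finitely degenerate
masses \cite{BE,Mu}. In the massless case it was proved by Morinelli
\cite{Mo} for scalar representations, and by Dybalski and Morinelli \cite{DM}
for multiples of one pair of opposite integer helicities. The latter paper
leaves half-integer helicities as an open question. (The one-particle results
of \cite{Mo,DM} concern nets on wedges. Ours use vectors localised in bounded
regions, which every Haag--Kastler theory supplies.) Finally, pointlike
fields have been recovered from nets by means of energy bounds \cite{FH} or
conformal covariance \cite{FJ}.

We assume only isotony, covariance, causality and cyclicity. The results are
the following.
\begin{itemize}
\item[(i)] We give necessary and sufficient conditions for an arbitrary
massless representation to carry a Bose or a Fermi net
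(Theorem~\ref{Existence}). They include the spin-statistics relation for
discrete helicity.
\item[(ii)] A massless net has the Bisognano--Wichmann property exactly when
$U$ is a direct sum of irreducible representations (Theorem~\ref{BW}). Any
mixture of helicities and any multiplicities are allowed.
\item[(iii)] Every additive net on such a representation is a direct sum of
the nets $K_{n,k}$ generated by the $k$-th derivatives of the fields of
\cite{L} and of the scalar field. The multiplicities are a complete invariant
(Theorem~\ref{Class}).
\end{itemize}

Section~\ref{Reps} fixes the notation and constructs the examples. In
Section~\ref{Ex} we boost two localised vectors in opposite directions and
deduce that their discrete helicity components extend to entire functions
along each light ray in momentum space. In Section~\ref{Fields} we isolate
Taylor coefficients at zero momentum by polynomials in the Casimir operators
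of the Lorentz group. These coefficients are the quantum fields.
Section~\ref{Cl} contains the classification and the application to
interacting theories.

\section{Representations of the Poincar\'e group and massless nets}
\label{Reps}

Hilbert spaces are separable, and scalar products are antilinear in the first
argument. We write $\hat\varphi(p)=\int e^{ipx}\varphi(x)\,d^4x$ and
$O_r=\{|x_0|+|\mathbf x|<r\}$. Regions are open. A wedge $W$ is a Poincar\'e
transform of $\{x_3>|x_0|\}$. We denote its open causal complement by $W'$
and its boost group by $\Lambda_W$.

\subsection{Massless canonical representations}

For $z,w\in\C^2$ define the complex null vector $p(z,w)$ by
\[
 \sum_\mu p_\mu(z,w)\,\sigma_\mu=2zw^T,\qquad\text{so that}\qquad
 p_0(z,w)=z\cdot w:=z_1w_1+z_2w_2 .
\]
Put $p(z)=p(z,\bar z)$, and note that $p(z,-\bar z)=-p(z)$. The map
$z\mapsto p(z)$ sends $\C^2\setminus0$ onto $\CC_+=\{p^2=0,\ p_0>0\}$ and
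Lebesgue measure to an invariant measure $\mu$. For $B\in\SL$ put
$p(B)=p(Be_1)$. The little group $\EE$ of $q=(1,0,0,1)$ consists of the
matrices
\[
 L(\theta,b)=\begin{pmatrix}e^{i\theta}&b\\0&e^{-i\theta}\end{pmatrix},
\]
and the $L(0,b)$, $b\in\C$, are its translations.

A strongly continuous unitary representation of $\R^4\rtimes\SL$ is
\emph{massless} if its momentum spectral measure is carried by $\CC_+$. We
use Mackey's imprimitivity theorem \cite[Chapter~6]{Fo} in the following
form. Every massless representation is equivalent to some $U_\tau$, where
$\tau$ is a unitary representation of $\EE$ and
\[
 (U_\tau(x,A)\xi)(B)=e^{ip(B)x}\,\xi(A^{-1}B).
\]
Here $\xi$ is a function on $\SL$ with $\xi(BL)=\tau(L)^{-1}\xi(B)$, square
integrable over $\CC_+$. Every intertwiner of $U_\tau$ with $U_{\tau'}$ acts
pointwise by an intertwiner of $\tau$ with $\tau'$.

The irreducible representations of $\EE$ are the characters
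$\chi_n(L(\theta,b))=e^{-in\theta}$, $n\in\mathbb Z$, and the continuous spin
representations $\tau_{\kappa,\pm}$, $\kappa>0$. In $\tau_{\kappa,\pm}$ the
translations have simple spectrum on the circle of radius $\kappa$, and the
matrix $-1$ acts as $\pm1$. Every $\tau$ has a decomposition
\begin{equation}\label{Dec}
 \tau=\bigoplus_n\chi_n\otimes1_{M_n}\ \oplus\
 \bigoplus_\pm\int^\oplus_{(0,\infty)}
 \ell_\pm(\kappa)\,\tau_{\kappa,\pm}\,d\nu_\pm(\kappa),
\end{equation}
with unique measure classes and multiplicities. We put
\[
 U_n=U_{\chi_n},\qquad
 \tau_\pm=\int^\oplus_{(0,\infty)}\tau_{\kappa,\pm}\,d\kappa,\qquad
 U^c_\pm=U_{\tau_\pm}.
\]
With a suitable sign convention $U_n$ has helicity $\frac n2$. The
$M_n$-component $\xi_n$ of a vector depends only on the first column $z$ of
$B$, and $\xi_n(e^{i\theta}z)=e^{in\theta}\xi_n(z)$. The Pauli--Lubanski
Casimir operator, suitably normalised, acts in $U_\tau$ as multiplication by
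$\kappa^2$, with $\kappa=0$ on the discrete helicity part.

\subsection{Massless nets}

\begin{defi}\label{Net}
Let $U$ be a massless representation on $\HH$, and let $\eps=1$ (Bose case)
or $\eps=-1$ (Fermi case). A \emph{massless net with statistics $\eps$}
assigns a closed real subspace $H(O)\subset\HH$ to each bounded region, such
that:
\begin{itemize}
\item[{\rm(H1)}] (Isotony) $O_1\subset O_2$ implies $H(O_1)\subset H(O_2)$.
\item[{\rm(H2)}] (Covariance) $U(g)H(O)=H(gO)$.
\item[{\rm(H3)}] (Causality) If $O_1\subset W$ and $O_2\subset W'$ for some
wedge, then $\la\xi,\eta\ra=\eps\la\eta,\xi\ra$ for $\xi\in H(O_1)$,
$\eta\in H(O_2)$.
\item[{\rm(H4)}] (Cyclicity) The complex span of $\bigcup_OH(O)$ is dense.
\end{itemize}
The net is \emph{additive} if $H(\bigcup O_i)$ is the closed real span of the
$H(O_i)$ whenever the union is bounded. Two nets are \emph{equivalent} if a
unitary intertwines both the representations and the local subspaces.
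\end{defi}

For unbounded $X$ we let $H(X)$ be the closed real span of the $H(O)$,
$O\subset X$. A closed real subspace $H$ is \emph{cyclic} if $H+iH$ is dense,
and \emph{standard} if in addition $H\cap iH=0$. A standard subspace has
modular objects $J,\Delta$, with $H=\ker(J\Delta^{1/2}-1)$. We need three
known facts, the last two from \cite{Lo}.
\begin{itemize}
\item[(S1)] (Reeh--Schlieder) If the energy is positive and
$\la\psi,U(x)\xi\ra$ vanishes for an open set of translations $x$, then it
vanishes for all $x$.
\item[(S2)] Let $H$ be standard. A unitary mapping $H$ onto itself commutes
with $J$ and $\Delta$. The symplectic complement $H'$ is standard, with
modular operator $\Delta^{-1}$. If a closed real subspace $K\subset H$ is
invariant under all $\Delta^{it}$, then its modular operator in
$\overline{K+iK}$ is the restriction of $\Delta$. If $K$ is also cyclic, then
$K=H$.
\item[(S3)] (Borchers) Let $H$ be standard, $\pm P\geq0$, and
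$e^{isP}H\subset H$ for $s\geq0$. Then
$\Delta^{it}P\Delta^{-it}=e^{\mp2\pi t}P$ and $JPJ=P$.
\end{itemize}
By (S1) and (H4), the subspaces of wedges and of the open light cones $V_\pm$
are cyclic. If $\xi$ and $i\xi$ lie in $H(W)$, then $\xi\perp H(W')$ by (H3).
Hence $H(W)$ is standard. The net has the \emph{Bisognano--Wichmann property}
if $\Delta_{H(W)}^{it}=U(\Lambda_W(-2\pi t))$ for all wedges.

\subsection{Examples}\label{Examples}

Causality of the examples rests on the support property of the Pauli--Jordan
function. If $\varphi,\psi\in C_0^\infty(\R^4)$ have spacelike separated
supports and $\beta$ is a polynomial, then
\begin{equation}\label{PJ}
 \int_{\CC_+}(\overline{\hat\varphi}\,\hat\psi\,\beta)(p)\,d\mu(p)
 =\int_{\CC_+}(\overline{\hat\varphi}\,\hat\psi\,\beta)(-p)\,d\mu(p).
\end{equation}
All the examples are additive, by a partition of unity.

\paragraph{Discrete helicity:}
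Let $\PP_{a,b}$ be the space of polynomials in $(z,w)$ that are homogeneous
of bidegree $(a,b)$. The action $(z,w)\mapsto(Az,\bar Aw)$ makes it an
irreducible representation of $\SL$. For $n\geq1$, $\varphi\in C_0^\infty$
and $Y\in\PP_{n,0}$ put
\begin{equation}\label{Emb}
 \II_n(\varphi,Y)(z)=\hat\varphi(p(z))\,Y(z)\ \oplus\
 \overline{\hat\varphi(-p(z))\,Y(z)} .
\end{equation}
This is a vector in the space of $U_n\oplus U_{-n}$. Up to conventions,
$\II_n$ is the one-particle embedding of \cite[Sections~3 and 4]{L}. For
$n=0$ we replace $\oplus$ by $+$ and obtain the real scalar field, with
representation $U_0$.

\begin{defi}
For $n,k\geq0$ let $K_{n,k}(O)$ be the closed real span of the vectors
$\II_n(\partial^\alpha\varphi,Y)$ with $|\alpha|=k$,
$\varphi\in C_0^\infty(O)$ and $Y\in\PP_{n,0}$.
\end{defi}

Each $K_{n,k}$ is a massless net with $\eps=(-1)^n$. Indeed,
$\overline{Y(z)}Y'(z)$ is a homogeneous polynomial of degree $n$ in $p(z)$.
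So (\ref{PJ}) shows that scalar products of spacelike separated vectors are
real for even $n$ and imaginary for odd $n$. The complex subspace generated
by the net is invariant and projects nontrivially on each irreducible
summand. As these are inequivalent, (H4) holds. The nets $K_{n,0}$ have the
Bisognano--Wichmann property, by (S2) and the Bisognano--Wichmann theorem for
the corresponding free fields \cite{BW,Hi}. The net $K_{0,1}$ is familiar
from the study of spontaneous symmetry breaking \cite{BDLR}.

\paragraph{Continuous spin:}
The next lemma uses two known devices, tensor products with representations
of the Lorentz group \cite{St,LMR} and Majorana's infinite-component
representation \cite{Ma}.

\begin{lem}\label{Cont}
Both $U^c_+$ and $2U^c_-$ carry an additive Bose net and an additive Fermi
net.
\end{lem}
\begin{proof}
Let $H$ be an additive net for $U_\tau$, and let $\pi$ be an orthogonal
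representation of $\SL$ on a real Hilbert space $\mathcal R$. The closed real
spans of $H(O)\otimes\mathcal R$ form an additive net with the same
statistics for $U_\tau\otimes\pi_\C\cong U_{\tau\otimes\pi_\C}$. Consider the
principal series representations on $L^2(\C)$,
\[
 \Big(\pi_\nu\begin{pmatrix}a&b\\c&d\end{pmatrix}^{-1}\phi\Big)(\zeta)
 =\frac{(c\zeta+d)^\nu}{|c\zeta+d|^{\nu+2}}\;
 \phi\Big(\frac{a\zeta+b}{c\zeta+d}\Big),\qquad\nu=0,1 .
\]
By Fourier transformation they restrict on $\EE$ to $\tau_+$ and $\tau_-$.
The representation $\pi_0$ preserves the real functions. Regarded as a real
representation, $\pi_1$ has complexification $\pi_1\oplus\bar\pi_1$.
Tensoring these two real representations with $K_{0,0}$ gives Bose nets for
$U_+^c$ and $2U_-^c$. Tensoring the first with $K_{1,0}$ gives a Fermi net
for $2U^c_-$.

It remains to find a Fermi net for $U^c_+$. On the hyperboloid $u^2=1$,
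$u_0>0$, use the coordinates $y=1/(qu)$ and $x=y\,(u_1,u_2)$. The group $\EE$
fixes $y$ and acts on $x$ by Euclidean motions, and
$(u+u')^2=(|x-x'|^2+(y+y')^2)/(yy')$. Realise $\tau_+$ on $L^2(\R^2)$ so that
the total family
\[
 e_u(k)=\sqrt{y/2\pi}\;e^{ik\cdot x-|k|y}
\]
satisfies $\tau_+(L)e_u=e_{Lu}$. The formula for the Poisson kernel gives
\[
 \la e_u,e_{u'}\ra=\frac{\sqrt{yy'}\,(y+y')}{(|x-x'|^2+(y+y')^2)^{3/2}}
 =\frac{q(u+u')}{((u+u')^2)^{3/2}} .
\]
Let $H(O)$ be the closed real span of the vectors
$B\mapsto\hat\varphi(p(B))\,e_{B^{-1}u}$, with real
$\varphi\in C_0^\infty(O)$. Then (H1), (H2) and (H4) hold. The function
$\la e_{B^{-1}u},e_{B^{-1}u'}\ra$ is real and linear in $p(B)$, so (\ref{PJ})
gives (H3) with $\eps=-1$.
\end{proof}

\section{Existence of massless nets}\label{Ex}

In this section $H$ is an arbitrary massless net for $U=U_\tau$.

\subsection{The self-dual form and the commutator function}

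We complexify as in the self-dual approach to the CAR-algebra. Let
$V=U\oplus\bar U$ on $\HH\oplus\bar\HH$, and let
$\Gamma(\xi\oplus\bar\eta)=\eta\oplus\bar\xi$. Let $h(O)$ be the complex span
of the vectors $\xi\oplus\bar\xi$, $\xi\in H(O)$. It is closed and
$\Gamma$-invariant, and its $\Gamma$-fixed part gives back $H(O)$. A vector
is now a pair of functions $\xi^\pm$, with
\[
 (V(x,A)\xi)^\pm(B)=e^{\pm ip(B)x}\xi^\pm(A^{-1}B).
\]
Its discrete helicity components $\xi_n^\pm$ take values in $M_n^+=M_n$ and
$M_n^-=\overline{M_{-n}}$. Both satisfy
$\xi_n^\pm(e^{i\theta}z)=e^{in\theta}\xi_n^\pm(z)$. Smooth vectors of $V$ are
smooth functions on $\SL$, by the Sobolev embedding theorem. Smearing over
the group shows that, for $r'<r$, every vector of $h(O_{r'})$ is a limit of
smooth vectors of $h(O_r)$.

\begin{lem}\label{Cone}
Let $F$ be a bounded or integrable function on $\CC=\CC_+\cup-\CC_+$. Suppose
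that the distribution
\[
 c_F(x)=\int_{\CC_+}\big(e^{ipx}F(p)-e^{-ipx}F(-p)\big)\,d\mu(p)
\]
vanishes for $|\mathbf x|>|x_0|+\rho$. Then it also vanishes for
$|x_0|>|\mathbf x|+\rho$. Moreover $F$ agrees almost everywhere with an
entire function $\Psi$ on $\C^4$ satisfying
$|\Psi(p)|\leq C(1+|p|)^Ne^{\rho|\mathrm{Im}\,\mathbf p|}$. If $c_F$ is
smooth, then $\Psi$ decreases rapidly on $\CC$.
\end{lem}
\begin{proof}
The distribution $c_F$ solves the wave equation, with Cauchy data supported
in $|\mathbf x|\leq\rho$. The first claim is Huygens' principle. Put
$F_\pm(\mathbf p)=F(\pm|\mathbf p|,\mathbf p)$. Up to constants, the Fourier
transforms of the Cauchy data are $\alpha=(F_+-F_-)/|\mathbf p|$ and
$\beta=F_++F_-$. Apply the Paley--Wiener--Schwartz theorem to them, and put
$\Psi(p)=\frac12(p_0\alpha(\mathbf p)+\beta(\mathbf p))$.
\end{proof}

For $\xi,\eta\in h(O_r)$ define
\[
 F_{\xi,\eta}(p(B))=\la\xi^+(B),\eta^+(B)\ra,\qquad
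 F_{\xi,\eta}(-p(B))=\eps\,\la\xi^-(B),\eta^-(B)\ra .
\]
The corresponding $c_F$ is the continuous function
$\la\xi^+,(V(x)\eta)^+\ra-\eps\la\xi^-,(V(x)\eta)^-\ra$. By (H3),
Lemma~\ref{Cone} applies with $\rho=2r$. In particular, if $\xi\in h(O_r)$ is
smooth, then $\|\xi^\pm(B)\|$ is bounded and decreases rapidly in $p(B)$.

\subsection{The light cone}

The use of the forward light cone to obtain dilations is due to Buchholz
\cite{Bu} and, in the present setting, to Longo, Morinelli and Rehren
\cite{LMR}. Their argument does not need the Bisognano--Wichmann property. We
repeat it and also use the modular conjugation.

\begin{pro}\label{Dil}
We have
$U\cong\bigoplus_nm_nU_n\oplus\ell_+U^c_+\oplus\ell_-U^c_-$ with
multiplicities in $\{0,1,\dots,\infty\}$. Moreover $m_n=m_{-n}$, and $\ell_-$
is even or infinite.
\end{pro}
\begin{proof}
By Lemma~\ref{Cone} and continuity, $\la\xi,\eta\ra=\eps\la\eta,\xi\ra$ for
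$\xi\in H(O_r+(r,\mathbf0))$ and $\eta\in H(O_r-(r,\mathbf0))$. These double
cones increase to $V_\pm$. After an arbitrarily small time translation, any
bounded region in $V_\pm$ lies in one of them. So the relation holds between
$H(V_+)$ and $H(V_-)$, and $H(V_+)$ is standard. By (S2) and (S3) its modular
objects satisfy
\[
 \Delta^{it}U(x,A)\Delta^{-it}=U(e^{-2\pi t}x,A),\qquad
 JU(x,A)J=U(-x,A).
\]

The representation $(x,A)\mapsto U_\tau(\lambda x,A)$, $\lambda>0$, is
equivalent to the one obtained by rescaling $\kappa$ by $\lambda$ in
(\ref{Dec}). (Translate $B$ on the right by a positive diagonal matrix.)
Hence the measure classes of $\nu_\pm$ and the functions $\ell_\pm$ are
dilation invariant. Each $\nu_\pm$ is therefore zero or equivalent to
Lebesgue measure, and $\ell_\pm$ is constant almost everywhere.

The composition of $J$ with pointwise conjugation intertwines $U_\tau$ and
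$U_{\bar\tau}$. So $J$ acts pointwise, by an antiunitary involution $j$ that
commutes with $\tau$. It maps $M_n$ onto $M_{-n}$, which gives $m_n=m_{-n}$.
On the space of $\ell_-\tau_-$ put $j'=j\,\tau(L(\frac\pi2,0))$. Then
$j'^2=-1$ and $j'\tau(L(0,b))=\tau(L(0,-b))j'$. Being antiunitary, $j'$
commutes with the spectral projections of these translations. It therefore
defines a quaternionic structure on almost every fibre of their spectral
decomposition. These fibres have dimension $\ell_-$.
\end{proof}

\subsection{Spin and statistics}

Fix $n\in\mathbb Z$. For a smooth $\xi\in h(O_r)$ and a unit vector
$e\in\C^2$, define the \emph{ray function} $f$ on $\R\setminus0$ by
\[
 \xi_n^\pm(\zeta e)=
 \begin{cases}\zeta^n\,f(\pm|\zeta|^2),&n\geq0,\\
 (\pm\bar\zeta)^{-n}\,f(\pm|\zeta|^2),&n<0,\end{cases}
 \qquad\zeta\in\C\setminus0 .
\]
It is smooth, and takes values in $M_n^\pm$ on $\R_\pm$.

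\begin{pro}\label{Ray}
If $M_n\neq0$, then $\eps=(-1)^n$. There is a unique unitary identification
of $M_n^-$ with $M_n^+$ under which all ray functions are restrictions of
entire functions. Those belonging to $h(O_r)$ satisfy
$\|f(s)\|\leq Ce^{3r|s|}$.
\end{pro}
\begin{proof}
Let $f,g$ be ray functions of smooth vectors $\xi,\eta\in h(O_r)$. Rotating
the two vectors separately, we may take $e=e_1$ for $f$ and $e=e_2$ for $g$.

1. For $0<t\leq1$ put $A_t=\mathrm{diag}(t^{1/2},t^{-1/2})$ and
\[
 F_t(p)=F_{V(A_t)\xi,\,V(A_t^{-1})\eta}(tp).
\]
Both boosted vectors lie in $h(O_{r/t})$. Hence $F_t$ satisfies the
hypothesis of Lemma~\ref{Cone} with $\rho=2r$, for every $t$. The $F_t$ are
uniformly bounded, because $\xi^\pm$ and $\eta^\pm$ are bounded functions.

For $z_1z_2\neq0$ put
\[
 S_t=\begin{pmatrix}z_1&0\\tz_2&1/z_1\end{pmatrix},\qquad
 S_t'=\begin{pmatrix}tz_1&-1/z_2\\z_2&0\end{pmatrix},\qquad
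 L_t=L\Big(0,\frac1{tz_1z_2}\Big).
\]
Then $p(A_tS_t)=tp(z)$ and $A_t^2S_t=S_t'L_t$. Consequently
\[
 F_t(p(z))=\la\xi^+(S_t),\,\tau(L_t)^{-1}\eta^+(S_t')\ra .
\]
As $t\to0$, the matrices $S_t$ and $S_t'$ converge in $\SL$. By
Proposition~\ref{Dil} and the Riemann--Lebesgue lemma, $\tau(L_t)^{-1}$
converges weakly to the projection onto $\bigoplus_mM_m$. The same holds for
$\bar\tau$. So $F_t\to F_0$ where $z_1z_2\ne0$, with
\[
 F_0(p(z))=\sum_m\la\xi_m^+(z_1,0),\eta_m^+(0,z_2)\ra,\qquad
 F_0(-p(z))=\eps\sum_m\la\xi_m^-(z_1,0),\eta_m^-(0,z_2)\ra .
\]
By dominated convergence $c_{F_t}\to c_{F_0}$ as distributions. Thus
Lemma~\ref{Cone} applies to $F_0$ with $\rho=2r$. By continuity, $F_0$ equals
the resulting entire function $\Psi$ wherever $z_1z_2\neq0$.

2. Use as coordinates on $\C^4$ the entries $X_{ij}$ of
$\frac12\sum p_\mu\sigma_\mu$. On the complex cone $X_{ij}=z_iw_j$ and
$X_{12}X_{21}=X_{11}X_{22}$. Let $n\geq0$; for $n<0$ exchange the roles of
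$X_{21}$ and $X_{12}$. Take the $n$-th Fourier coefficient of $\Psi$ under
$(X_{21},X_{12})\mapsto(e^{i\theta}X_{21},e^{-i\theta}X_{12})$. Its power
series shows that on the cone it equals $X_{21}^n\,G(X_{11},X_{22})$, with
$G$ entire. In $F_0$ the same operation selects the term $m=n$. At $\pm p(z)$
we have $X_{21}=\pm\bar z_1z_2$. We obtain
\begin{equation}\label{Gram}
 G(s,s')=\begin{cases}\la f(s),g(s')\ra,&s,s'>0,\\
 \eps(-1)^n\,\la f(s),g(s')\ra,&s,s'<0.\end{cases}
\end{equation}
For $|s|,|s'|\leq R$ and $R\geq1$, evaluate at $X_{21}=R$, $X_{12}=ss'/R$.
There $|\mathbf p|^2=|X_{11}-X_{22}|^2+2|X_{12}|^2+2|X_{21}|^2\leq8R^2$, so
$|G(s,s')|\leq Ce^{6rR}$.

3. Take first $g=f$. Then
$\|f^{(l)}(s)\|^2=|\partial_1^l\partial_2^lG(s,s)|$ for real $s\neq0$. By
Cauchy's estimates this is at most $C_R\,l!^2R^{-2l}$ for every $R$, locally
uniformly in $s$. So the restrictions of $f$ to $\R_\pm$ extend to entire
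functions $f^\pm$ with values in $M_n^\pm$. For general $f,g$, equation
(\ref{Gram}) now continues to
\[
 \la f^+(\bar s),g^+(s')\ra=G(s,s')=\eps(-1)^n\la f^-(\bar s),g^-(s')\ra,
 \qquad s,s'\in\C .
\]
By (H4) the values of the functions $f^\pm$, for all $r$, are total in
$M_n^\pm$. If $M_n\neq0$, positivity of the scalar products forces
$\eps(-1)^n=1$. Then $f^-(s)\mapsto f^+(s)$ extends to a unitary, which is
the only possible identification. Finally, for $g=f$ we have
$\|f^+(s)\|^2=G(\bar s,s)\leq Ce^{6r|s|}$.
\end{proof}

\begin{teo}\label{Existence}
A massless representation $U$ carries a net with statistics $\eps$ if and
only if
\[
 U\cong\bigoplus_{n\in\mathbb Z}m_nU_n\ \oplus\ \ell_+U^c_+\ \oplus\
 \ell_-U^c_-,
\]
with multiplicities in $\{0,1,\dots,\infty\}$ such that
\begin{itemize}
\item[{\rm(i)}] $m_n=m_{-n}$ for all $n$,
\item[{\rm(ii)}] $m_n=0$ unless $(-1)^n=\eps$,
\item[{\rm(iii)}] $\ell_-$ is even or infinite.
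\end{itemize}
In this case the net can be chosen additive.
\end{teo}
\begin{proof}
Necessity follows from Propositions~\ref{Dil} and \ref{Ray}. For sufficiency
take direct sums of the nets $K_{n,0}$ and of those in Lemma~\ref{Cont}.
\end{proof}

\section{Massless quantum fields}\label{Fields}

In this section $H$ is a massless net with $\ell_+=\ell_-=0$, not necessarily
additive. We make the identifications of Proposition~\ref{Ray}. Both
$\xi^\pm$ are then functions on $\C^2\setminus0$ with values in
$M=\bigoplus_nM_n$.

\subsection{Localised wave functions}

Let $\LL_r$ be the space of smooth, $\SU$-finite vectors in
$\bigcup_{r'<r}h(O_{r'})$. Its closure contains $h(O_{r/2})$. It is invariant
under $\SU$, under $\Gamma$, and under the complexified Lie algebra of the
Poincar\'e group. The complexified Lorentz algebra acts on both components by
the vector fields $(Xz)\cdot\partial_z$ and
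$(X\bar z)\cdot\partial_{\bar z}$, with $X$ traceless.

The space $L^2(S^3)$ is the direct sum of the spaces of harmonic polynomials
of bidegree $(\alpha,\beta)$ in $(z,\bar z)$. Each is irreducible under
$\SU$, of spin $(\alpha+\beta)/2$, with extremal weight vector
$z_1^\alpha\bar z_2^\beta$. Hence $\LL_r$ is spanned by the $\SU$-translates
of its \emph{extremal} vectors. These are the vectors of the form
\begin{equation}\label{Extremal}
 \xi^\pm(z)=\sum_{\alpha+\beta=d}
 z_1^\alpha\,(\pm\bar z_2)^\beta\,f_\alpha(\pm|z|^2),\qquad
 f_\alpha\colon\R\setminus0\to M_{\alpha-\beta}.
\end{equation}
We call $d$ the degree and the $f_\alpha$ the \emph{profiles} of $\xi$. With
positive constants $c_\alpha$,
\begin{equation}\label{Norm}
 \|\xi\|^2=\sum_\alpha c_\alpha\int_\R|s|^{d+1}\|f_\alpha(s)\|^2\,ds .
\end{equation}

\begin{lem}\label{Entire}
The profiles of an extremal $\xi\in\LL_r$ are entire, decrease rapidly on
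$\R$, and satisfy $\|f_\alpha(s)\|\leq Ce^{3r|\mathrm{Im}\,s|}$.
Consequently, for every $\xi\in\LL_r$ there is a unique entire function
$\Xi\colon\C^2\times\C^2\to M$ with $\xi^\pm(z)=\Xi(z,\pm\bar z)$.
\end{lem}
\begin{proof}
The ray function for $e=(1,1)/\sqrt2$ and $n=\alpha-\beta$ is
$2^{-d/2}s^{\min(\alpha,\beta)}f_\alpha(s)$. By Proposition~\ref{Ray},
$f_\alpha$ is therefore holomorphic except for a possible pole at $0$.

Let $Z=z_1\partial_{z_2}$. Since $Z^m\xi\in\LL_r$, Lemma~\ref{Cone} shows
that for real $z=(x,y)\neq0$ the function
\[
 \|(Z^m\xi)^+(z)\|^2=(xy)^{2m}\sum_{\alpha+\beta=d}x^{2\alpha}y^{2\beta}\,
 \|f_\alpha^{(m)}(x^2+y^2)\|^2
\]
is the restriction of an entire function of $(x,y)$. It vanishes to order
$2m$ on both axes, so it is divisible by $(xy)^{2m}$. Putting $x=y$ in the
quotient, we see that $s^d\|f_\alpha^{(m)}(s)\|^2$ stays bounded as
$s\downarrow0$. As $m$ is arbitrary, there is no pole. Rapid decrease follows
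from that of $\xi^\pm$. The bound follows from Proposition~\ref{Ray} and the
Phragm\'en--Lindel\"of theorem.

For extremal $\xi$ put $\Xi=\sum z_1^\alpha w_2^\beta f_\alpha(z\cdot w)$,
and extend by rotations and linearity. An entire function is determined by
its values on $\{w=\bar z\}$.
\end{proof}

We write $\Xi_{a,b}\in\PP_{a,b}\otimes M_{a-b}$ for the Taylor term of
bidegree $(a,b)$.

There is an antiunitary $\Theta$ on $M$, with $\Theta M_n=M_{-n}$, such that
$(\Gamma\xi)^+=\Theta\xi^-$ and $(\Gamma\xi)^-=\Theta^{-1}\xi^+$. For
$\xi\in\LL_r$ the first equation shows that the entire function of
$\Gamma\xi$ is
\[
 \Xi^*(z,w):=\Theta\,\Xi(\bar w,-\bar z).
\]
The second equation then reads
$\Theta^{-1}\Xi(z,\bar z)=\Theta\,\Xi(-z,-\bar z)=\eps\,\Theta\,\Xi(z,\bar z)$.
By (H4) we conclude that $\Theta^2=\eps$.

\subsection{Filtrations and their fields}

For $\varphi\in C_0^\infty(\R^4)$ and $Y\in\PP_{a,b}\otimes M_{a-b}$ define
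the smeared field vector
\[
 \Phi(\varphi,Y)^\pm(z)=\hat\varphi(\pm p(z))\,Y(z,\pm\bar z).
\]
It transforms covariantly in $(\varphi,Y)$, and
$\Gamma\Phi(\varphi,Y)=\Phi(\bar\varphi,Y^*)$.

\begin{defi}
A \emph{filtration} $N$ is a family of closed complex subspaces
$N_{a,b}\subset M_{a-b}$, $a,b\geq0$, with $N_{a,b}\subset N_{a+1,b+1}$ and
$\Theta N_{a,b}=N_{b,a}$. It is \emph{exhaustive} if these subspaces are
total in $M$. We let $k_N(O)$ be the closed span of the vectors
$\Phi(\varphi,Y)$ with $\varphi\in C_0^\infty(O)$ and
$Y\in\PP_{a,b}\otimes N_{a,b}$, $a,b\geq0$.
\end{defi}

\begin{lem}\label{Sum}
If $N$ is exhaustive, then $k_N$ is the self-dual form of a net equivalent to
$\bigoplus_{n,k\geq0}m_{n,k}K_{n,k}$. Here
$m_{n,k}=\dim(N_{n+k,k}\ominus N_{n+k-1,k-1})$, with $N_{n-1,-1}=0$.
\end{lem}
\begin{proof}
Choose an orthonormal basis of each $N_{n+k,k}\ominus N_{n+k-1,k-1}$, fixed
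by $\Theta$ if $n=0$. The basis vectors $v$, together with the $\Theta v$ for
$n>0$, form an orthonormal basis of $M$. We have
$\PP_{a+1,b+1}=\sum_\mu p_\mu\PP_{a,b}$, and multiplication of $Y$ by
$p_\mu(z,w)$ amounts to differentiation of $\varphi$. So $k_N(O)$ is spanned
by the vectors $\Phi=\Phi(\partial^\alpha\varphi,Y\otimes v)$, where $v$
belongs to $(n,k)$, $|\alpha|=k$ and $Y\in\PP_{n,0}$, and by their images
under $\Gamma$. Its $\Gamma$-fixed part is the closed real span of the
vectors $\Phi+\Gamma\Phi$. With $\psi=\partial^\alpha\varphi$,
\[
 (\Phi+\Gamma\Phi)^+(z)=\hat\psi(p(z))Y(z)\,v
 +\overline{\hat\psi(-p(z))Y(z)}\;\Theta v ,
\]
which is (\ref{Emb}).
\end{proof}

\begin{lem}\label{Closed}
Let $N$ be a filtration. If $\xi\in\LL_R\cap k_N(O_R)$, then each
$\Xi_{a,b}$ takes values in $N_{a,b}$.
\end{lem}
\begin{proof}
Both spaces are $\SU$-invariant, so we may assume $\xi$ extremal of degree
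$d$. The orthogonal projection $\Pi$ onto the vectors (\ref{Extremal}) is an
integral of $V$ over $\SU$ against a matrix coefficient. Thus $\xi$ is a
limit of finite sums of vectors $\Pi\Phi(\varphi,Y)$, with $\Phi(\varphi,Y)$
a generator of $k_N(O_R)$.

Each $\Pi\Phi(\varphi,Y)$ is given by an entire function, namely an average
over $\SU$ of $\hat\varphi(p(z,w))Y(z,w)$. Its Taylor term of bidegree
$(a,b)$ takes values in $N_{a,b}$, because $\hat\varphi$ contributes only
bidegrees $(l,l)$. Its profiles are the components of its value at $z=(1,0)$,
$w=(s,1)$, where $p(z,w)$ is $sq$ plus a constant vector. So they are entire,
of exponential type at most $R$, and rapidly decreasing on $\R$.

It remains to show that convergence in the norm (\ref{Norm}) implies
convergence of Taylor coefficients for square integrable functions $g$ of
exponential type at most $\rho=3R$. Such functions satisfy
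$\|g\|_\infty^2\leq\frac\rho\pi\|g\|_2^2$. The interval $|s|\leq\pi/(4\rho)$
therefore carries at most half of $\|g\|_2^2$. Hence
\[
 \|g^{(l)}(0)\|^2\leq C\|g\|_2^2\leq C'\int|s|^{d+1}\|g(s)\|^2\,ds .
 \qedhere
\]
\end{proof}

\subsection{Extraction of the fields}

Let $N_{a,b}(r)$ be the closed span of the values of $\Xi_{a,b}$,
$\xi\in\LL_r$. This is a filtration $N(r)$, because $\LL_r$ is invariant
under $\Gamma$ and under the energy, which multiplies $\Xi$ by $z\cdot w$. By
(H4) and Lemma~\ref{Entire}, the spaces $N_{a,b}(r)$ for all $a,b,r$ are
total in $M$.

The next result says that the fields determined by the Taylor coefficients
belong to the net. Its proof uses Ehrenpreis' cut-off functions, that is,
high convolution powers of a short interval (cf.~\cite[Section~1.3]{Ho}).

\begin{pro}\label{Key}
There is a numerical constant $\gamma$ such that for all $r>0$
\[
 k_{N(r)}(O_r)\subset h(O_{\gamma r})\qquad\text{and}\qquad
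 h(O_{r/2})\subset k_{N(r)}(O_{4r}).
\]
\end{pro}
\begin{proof}
Let $\xi\in\LL_r$ be extremal of degree $d$. Fix $(a,b)$ and put $\rho=3r$.
Below $m\geq\max(a,b,2d+2)$, and constants $C$ do not depend on $m$ or $s$.

1. Let $\vartheta=z\cdot\partial_z$ and
$\bar\vartheta=\bar z\cdot\partial_{\bar z}$. With $Z'=z_2\partial_{z_1}$ we
have
\[
 (\vartheta+1)^2=(z_1\partial_{z_1}-z_2\partial_{z_2})^2+2(ZZ'+Z'Z)+1 .
\]
So $(\vartheta+1)^2$ preserves $\LL_r$, and likewise $(\bar\vartheta+1)^2$.
Put
\[
 q_{m,a}(x)=\prod_{\substack{0\leq k\leq m\\k\neq a}}
 \frac{(x+1)^2-(k+1)^2}{(a+1)^2-(k+1)^2},\qquad
 \xi^{(m)}=q_{m,a}(\vartheta)\,q_{m,b}(\bar\vartheta)\,\xi\ \in\LL_r .
\]
Let $f=f_\alpha$ be a profile of $\xi$, and $\beta=d-\alpha$. The
corresponding profile of $\xi^{(m)}$ is $Q_m(D)f$, where $D=s\frac d{ds}$ and
$Q_m(x)=q_{m,a}(x+\alpha)\,q_{m,b}(x+\beta)$.

Let $f_*$ be the Taylor monomial of $f$ whose degree $l$ satisfies
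$(\alpha+l,\beta+l)=(a,b)$. Put $f_*=0$ if there is no such $l\geq0$. The
functions $f_*$ are the profiles of the polynomial $\Xi_{a,b}$. Since
$q_{m,a}(k)=\delta_{ka}$ for $0\leq k\leq m$, the function
\[
 g_m=Q_m(D)f-f_*
\]
vanishes at $0$ to order at least $m-d+1\geq m/2$.

2. We estimate $g_m$. The denominator of $q_{m,a}$ has modulus
\[
 a!\,(m-a)!\prod_{k\neq a}(a+k+2)\ \geq\ 2^{-m}m!^2 .
\]
So $Q_m$ has degree $4m$, leading coefficient of modulus at most
$4^m(e/m)^{4m}$, and roots of modulus at most $2m$.

Put $y=\rho|s|/m$ and $\delta=\min(1,1/y)$. Suppose that $s$ is real or that
$y\leq1$. For complex $|\zeta|\leq\delta$ we have
$\rho|\mathrm{Im}(se^\zeta)|\leq\rho|\mathrm{Im}\,s|+2\delta\rho|s|\leq3m$.
Lemma~\ref{Entire} and Cauchy's estimates for $\zeta\mapsto f(se^\zeta)$ give
$\|D^lf(s)\|\leq Ce^{3m}(4m/\delta)^l$ for $l\leq4m$. Expanding the product
of the linear factors of $Q_m$, we get
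\[
 \|Q_m(D)f(s)\|\leq Ce^{3m}\,4^m(e/m)^{4m}(6m/\delta)^{4m}
 =C\,B_0^m\max(1,y)^{4m},
\]
where $B_0=4e^3(6e)^4$. The fixed monomial $f_*$ obeys a bound of the same
form. Schwarz's lemma on the disc $y\leq1$ now yields
\begin{equation}\label{Est}
 \|g_m(s)\|\leq C\,B_0^m\max(y^{m/2},y^{4m}),\qquad s\in\R .
\end{equation}

3. Put $T=4B_0^2$ and
\[
 \omega_m(s)=\Big(\frac{\sin(T\rho s/m)}{T\rho s/m}\Big)^{4m}.
\]
This is the Fourier transform of a probability measure on $[-4T\rho,4T\rho]$,
and $\omega_m\to1$ pointwise. On $\R$ we have
$|\omega_m|\leq\min(1,(Ty)^{-4m})\leq(Ty)^{-m/2}$. With (\ref{Est}) this
gives
\[
 \sup_{s\in\R}\|\omega_m(s)g_m(s)\|\leq C\,B_0^m\,T^{-m/2}=C\,2^{-m}.
\]
Let $P$ be the momentum operator of $V$ and let $\varphi\in C_0^\infty(O_r)$.
The vector $\hat\varphi(P)\,\omega_m(P_0)\,\xi^{(m)}$ is an integral of
translates of $\xi^{(m)}$, so it lies in $h(O_{(2+12T)r})$. By the last
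estimate and dominated convergence, it converges in norm to
$\Phi(\varphi,\Xi_{a,b})$. Hence
$\Phi(\varphi,\Xi_{a,b})\in h(O_{(2+12T)r})$.

Put $\gamma=3+12T$ and fix $\varphi$. By covariance,
$\Phi(\varphi,A\cdot\Xi_{a,b})\in h(O_{\gamma r})$ for all $A$ near the
identity of $\SL$. By analyticity and Burnside's theorem, these $A$ span
$\mathrm{End}(\PP_{a,b})$. So $\Phi(\varphi,Y\otimes v)\in h(O_{\gamma r})$
for every $Y\in\PP_{a,b}$ and every value $v$ of $\Xi_{a,b}$. Rotations of
$\xi$ do not change these values, and $\Phi$ is continuous in $v$. This
proves the first inclusion.

4. For the second inclusion write $f=\sum_lv_ls^l$, so that
$v_l\in N_{\alpha+l,\beta+l}(r)$. Choose an orthonormal basis adapted to this
increasing sequence of subspaces. Each basis vector $v$ lies in some
$N_{\alpha+l,\beta+l}(r)$ and is orthogonal to $v_0,\dots,v_{l-1}$. Hence
$\la v,f(s)\ra=s^lg(s)$. By Lemma~\ref{Entire} and the Paley--Wiener theorem,
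$g$ is the Fourier transform of a smooth function $\check g$ supported in
$[-3r,3r]$. The component of $\xi$ along $v$ is
\[
 g(\pm p_0(z))\,Y(z,\pm\bar z),\qquad
 Y=z_1^\alpha w_2^\beta(z\cdot w)^l\,v .
\]
It is the limit of $\Phi(\varphi_j,Y)$, where the
$\varphi_j\in C_0^\infty(O_{4r})$ are mollifications of the measure
$\check g(x_0)\,dx_0$ on the time axis. Summing over $v$ and $\alpha$ gives
$\xi\in k_{N(r)}(O_{4r})$. This space is closed and $\SU$-invariant, so it
contains $\overline{\LL_r}\supset h(O_{r/2})$.
\end{proof}

\section{Classification of massless free nets}\label{Cl}

\subsection{Wedge regions}

In the next theorem the implication (iv)$\Rightarrow$(ii) is a form of the
main result of \cite{LMR}. We include a proof for the present axioms.

\begin{teo}\label{BW}
For a massless net $H$, Bose or Fermi, the following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $U$ is a direct sum of irreducible representations.
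\item[{\rm(ii)}] $U$ is a direct sum of discrete helicity representations.
\item[{\rm(iii)}] There is a net $K$ for $U$, equivalent to a direct sum of
nets $K_{n,0}$, such that $H(W)=K(W)$ for all wedges.
\item[{\rm(iv)}] $H$ has the Bisognano--Wichmann property.
\end{itemize}
\end{teo}
\begin{proof}
The representations $U^c_\pm$ have no irreducible subrepresentation. So (i)
and (ii) are equivalent by Theorem~\ref{Existence}. By
Subsection~\ref{Examples}, (iii) implies (iv).

(ii)$\Rightarrow$(iii). Let $K$ be the net that Lemma~\ref{Sum} associates
with the filtration $N_{a,b}=M_{a-b}$. It is a direct sum of nets $K_{n,0}$.
By Proposition~\ref{Key}, $(\Phi+\Gamma\Phi)^+$ lies in
$K(O_r)\cap H(O_{\gamma r})$ for every $\Phi\in k_{N(r)}(O_r)$. Its translates
by an open set of vectors lie in $K(W)\cap H(W)$. Apply this to $\Phi$ and
$i\Phi$, and use (S1). It follows that the closed complex span of
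$K(W)\cap H(W)$ contains all translates of $\Phi^+$. As $r$ and $\Phi$ vary,
these vectors are total.

So $K(W)\cap H(W)$ is cyclic. It is invariant under the boosts, which form
the modular group of $K(W)$. By (S2), $K(W)\subset H(W)$ for all wedges.
Causality now gives
\[
 K(W)\subset H(W)\subset\sqrt\eps\,H(W')'\subset\sqrt\eps\,K(W')' .
\]
The last space has modular group $U(\Lambda_W(-2\pi t))$. By (S2) all four
spaces coincide.

(iv)$\Rightarrow$(ii). Let $J,\Delta$ belong to $H(W)$. Consider the vectors
$\xi=U(\phi)\eta$, where $\eta\in H(O)$ and $\phi$ is a real test function on
the Poincar\'e group with $gO\subset W$ for all $g\in\mathrm{supp}\,\phi$.
The Casimir operator $\kappa^2$ acts on $\phi$ as a real differential
operator. Hence $\xi$ and $\kappa^2\xi$ lie in $H(W)$. By (iv), $\kappa^2$
commutes strongly with $\Delta$, so
\[
 J\kappa^2\xi=\Delta^{1/2}\kappa^2\xi=\kappa^2\Delta^{1/2}\xi=\kappa^2J\xi .
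\]
These $\xi$ span a core for $\kappa^2$. Indeed, suppose that $\psi$ is
orthogonal to all $(\kappa^2+1)\xi$. By (S1) and (H4) it is orthogonal to the
range of the bounded operator $(\kappa^2+1)U(\phi)$, for every $\phi$. This
range contains that of $U(\phi)$, so $\psi=0$.

Thus $J$ commutes with $\kappa^2$. The spectral projection $E$ of $\kappa^2$
for $[1,2]$ therefore maps each $H(W)$ into itself, and
$O\mapsto\overline{EH(O)}$ is a massless net on $E\HH$.
Theorem~\ref{Existence} applied to this net gives $E=0$. Applied to $H$, it
then gives $\ell_+=\ell_-=0$.
\end{proof}

\subsection{Bounded regions}

\begin{teo}\label{Class}
Let $H$ be an additive massless net with statistics $\eps$, whose
representation is a direct sum of irreducible ones. Then
\[
 H\cong\bigoplus_{\substack{n,k\geq0\\(-1)^n=\eps}}m_{n,k}\,K_{n,k}
\]
with uniquely determined $m_{n,k}\in\{0,1,\dots,\infty\}$. Every choice of
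these multiplicities occurs.
\end{teo}
\begin{proof}
By Theorem~\ref{BW}, Section~\ref{Fields} applies. Let $r,R>0$, and cover
$O_R$ by the regions $x+O_{r/2}$, $x\in O_R$. Additivity and
Proposition~\ref{Key} give $h(O_R)\subset k_{N(r)}(O_{R+4r})$. By
Lemma~\ref{Closed}, $N_{a,b}(R)\subset N_{a,b}(r)$. So $N=N(r)$ does not
depend on $r$, and it is exhaustive.

Let $O$ be a bounded region. It is a union of regions $x+O_{r/2}$ with
$x+O_{4r}\subset O$. Additivity and Proposition~\ref{Key} give
$h(O)\subset k_N(O)$. Conversely, every $\varphi\in C_0^\infty(O)$ is a
finite sum of test functions supported in regions $x+O_r$ with
$x+O_{\gamma r}\subset O$. Hence $k_N(O)\subset h(O)$. Lemma~\ref{Sum} now
gives the decomposition.

For uniqueness, note that $N$ is defined by the functions $\xi^+$,
$\xi\in\LL_r$. An equivalence of nets acts pointwise by unitaries between the
spaces $M_n$, so it preserves $N$. Now let $H$ be given as a direct sum of
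nets $K_{n,k}$. Reading the proof of Lemma~\ref{Sum} backwards, we have
$h=k_{N'}$, where $N'_{n+k,k}$ is the multiplicity space of the summands
$K_{n,k'}$ with $k'\leq k$. The identification of $M^-_n$ with $M^+_n$ used
here makes the ray functions of the generators entire, so it is that of
Proposition~\ref{Ray}. Lemma~\ref{Closed} gives $N\subset N'$. Conversely,
let $Y\in\PP_{a,b}\otimes N'_{a,b}$, and let $\varphi\in C_0^\infty(O_r)$ be
rotation invariant with $\hat\varphi(0)=1$. Then $\Phi(\varphi,Y)\in\LL_r$
has Taylor term $Y$ in bidegree $(a,b)$. So $N=N'$, and $N$ determines the
multiplicities. Finally, every such direct sum is an additive net.
\end{proof}

\begin{rem}
\begin{itemize}
\item[(i)] Consider any free net given by an embedding that satisfies the
axioms (F1)--(F4) or (B1)--(B3) of \cite[Section~3]{L}, with a massless
one-particle representation. The closures of its local real one-particle
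subspaces form an additive net on the Hilbert space they generate. If the
representation is a direct sum of irreducible ones, Theorem~\ref{Class}
identifies this net. No continuity of the embedding is needed.
\item[(ii)] Neither hypothesis of Theorem~\ref{Class} can be omitted. The
nets of Lemma~\ref{Cont} are additive but not of this form. A non-additive
net with discrete helicity is obtained from $K_{n,0}$ by putting $H(O)=0$
unless $O$ contains a Poincar\'e transform of $O_1$.
\end{itemize}
\end{rem}

\subsection{Interacting theories}

Let $O\mapsto\mathcal F(O)$ be an isotonous net of von Neumann algebras,
covariant under a positive energy representation $U$. Let $\Omega$ be an
invariant vector that is cyclic for $\bigcup_O\mathcal F(O)$. We assume normal
spacelike commutation relations for a grading, possibly trivial, which is
implemented by a self-adjoint unitary that fixes $\Omega$ and commutes with
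$U$. Denote its eigenspaces by $\HH_\eps$. No relation between the grading
and the rotation by $2\pi$ is assumed. Let $E$ be the spectral projection of
the momentum for $\CC_+$.

\begin{cor}\label{QFT}
The restriction of $U$ to $E\HH_\eps$ has the form given in
Theorem~\ref{Existence}. In particular:
\begin{itemize}
\item[{\rm(i)}] Massless particles of integer helicity are bosons, and those
of half-integer helicity are fermions. Opposite helicities have equal
multiplicities.
\item[{\rm(ii)}] $U$ has no irreducible continuous spin subrepresentation.
\end{itemize}
Moreover, the modular groups of $(\mathcal F(W),\Omega)$ agree on $E\HH$ with
$U(\Lambda_W(-2\pi t))$ if and only if the restriction of $U$ to $E\HH$ is a
direct sum of irreducible representations.
\end{cor}
\begin{proof}
We pass to the one-particle space as in \cite{Mu,DM}. Let
$\tilde H_\eps(O)$ be the closure of the set of vectors $A\Omega$, with
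$A=A^*\in\mathcal F(O)$ of parity $\eps$. These subspaces satisfy (H1)--(H4)
in $\HH_\eps$, so $\tilde H_\eps(W)$ is standard there. The modular operator
of $(\mathcal F(W),\Omega)$ is that of
$\tilde H_1(W)\oplus\tilde H_{-1}(W)$. By (S2) and (S3), the modular objects
act on the momentum spectrum by boosts and by the reflection of the two
components along the edge of $W$. These maps preserve $\CC_+$. So $E$
commutes with the modular objects, and
$E\tilde H_\eps(W)\subset\tilde H_\eps(W)$. Therefore
$O\mapsto\overline{E\tilde H_\eps(O)}$ is a massless net with statistics
$\eps$. By (S2) its modular groups for wedges are the restrictions of the
original ones. Apply Theorems~\ref{Existence} and \ref{BW}.
\end{proof}

\section{Conclusions}

The paper \cite{L} closes by comparing localisation through test functions
with the modular localisation of \cite{BGL}. For direct sums of massless
Wigner representations, the input of each construction can be derived from
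the axioms. The Bisognano--Wichmann relations always hold, and additivity
produces the covariant representations and the embeddings. All additive nets
on a given such representation have, up to equivalence, the same wedge
subspaces. They differ only in the orders $k$ to which their localised wave
functions vanish at zero momentum.

Two limits of these results should be noted. When $U$ contains $U^c_+$ or
$U^c_-$, we have decided whether a net exists and shown that the
Bisognano--Wichmann property fails, but we have not classified the individual
nets. Also, Corollary~\ref{QFT} concerns the one-particle space. Its
extension to the whole Hilbert space of an asymptotically complete theory
requires a scattering argument as in \cite{DM}, which is not given here.

\end{document}
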